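\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{tr.deg}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mo}{\mathopen\langle}
\newcommand{\mc}{\mathclose\rangle}

\begin{document}

\parskip=10pt plus 2pt minus 2pt

\title[Elementary Construction of Galois Modules]
{An Elementary Construction of Some Galois Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Min\'a\v{c} and Swallow classified the Galois modules
$K^\times/K^{\times p}$, for $K/F$ cyclic of degree $p$ and $F$
containing a primitive $p$th root of unity, by determining the
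possible values of three arithmetic invariants of $K/F$. We give a
short proof of their realization theorem, for all primes and all
cardinal numbers. Free pro-$p$ products and Galois cohomology are
replaced by one maximality lemma and a computation of leading
coefficients of Laurent series.
\end{abstract}


\maketitle

Let $p$ be a prime, and let $K/F$ be a cyclic extension of degree
$p$ whose base field contains a primitive $p$th root of unity
$\xi_p$. Write $G$ for its Galois group, $N$ for its norm map, and
$J$ for the $\Fp[G]$-module $K^\times/K^{\times p}$.

In \cite{MS1}, Min\'a\v{c} and Swallow computed $J$ from the
following data:
\begin{itemize}
    \item $d(K/F)$, the $\Fp$-dimension of $F^\times/N(K^\times)$;
    \item $e(K/F)$, the $\Fp$-dimension of
    $N(K^\times)/F^{\times p}$; and
    \item $\Upsilon(K/F)$, which is $1$ if $\xi_p$ is a norm from
    $K$ and $0$ otherwise.
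\end{itemize}
In \cite[Theorem~1]{MS2} they found all values that these
invariants can take. Our purpose is to give an elementary proof of
that result.

\begin{theorem}[Min\'a\v{c}--Swallow]\label{th:main}
    Fix a prime $p$, cardinal numbers $d$ and $e$, and
    $\Upsilon\in\{0,1\}$. Some cyclic extension $K/F$ of degree
    $p$ with $\xi_p\in F$ has invariants $(d,e,\Upsilon)$ if and
    only if
    \begin{itemize}
        \item $d\ge 1$ whenever $\Upsilon=0$, and
        \item $e\ge 1$ whenever $p>2$ or $\Upsilon=1$.
    \end{itemize}
\end{theorem}

We recall how the classification in \cite[Corollaries~1 and
2]{MS2} follows. Let $M_i$ be the cyclic $\Fp[G]$-module of
dimension $i$, and $M_i^{(m)}$ a direct sum of $m$ copies of it. By
\cite[Theorem~3]{MS1},
\begin{equation*}
    J\cong
    \begin{cases}
        M_1^{(m)}\oplus M_2^{(1-\Upsilon)}\oplus M_p^{(n)}
        \text{ with } n+1=e, & \text{if } p>2,\\
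        M_1^{(m)}\oplus M_2^{(n)}
        \text{ with } n+\Upsilon=e, & \text{if } p=2,
    \end{cases}
\end{equation*}
where $m+1=d+2\Upsilon$. Theorem~\ref{th:main} therefore has the
following consequences.

\begin{corollary}
    For $p>2$, the modules occurring as $J$ are exactly the
    modules $M_i\oplus M_1^{(m)}\oplus M_p^{(n)}$, with
    $i\in\{1,2\}$ and $m$, $n$ arbitrary cardinal numbers.
\end{corollary}

\begin{corollary}
    For $p=2$, the modules occurring as $J$ are exactly the
    modules $M_1^{(m)}\oplus M_2^{(n)}$, with $m$, $n$ arbitrary
    cardinal numbers.
\end{corollary}

The proof in \cite{MS2}, the only earlier one known to us, obtains
$F$ from the theorem of Efrat and Haran \cite{EH} realizing free
pro-$p$ products as absolute Galois groups. The factors come from
generalized power series fields and from Efrat's work on pro-$p$
absolute Galois groups over $\Q$. The invariants are then found
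using theorems of Neukirch and Wadsworth on Galois cohomology,
together with criteria for two Galois embedding problems. The proof
below needs none of these results. It uses Zorn's lemma, Kummer
theory in degree $p$, the binomial series, and, when $e=0$, the
existence of real closures. It also gives smaller fields: if $d$
and $e$ are at most countable, transcendence degree at most $1$
over $\Q$ is enough. (See Proposition~\ref{pr:trdeg}.)

\section{Notation and Strategy}\label{se:notation}

Let $L$ be a field and $S\subset L^\times$. We write $\mo S\mc$ for
the subgroup of $L^\times$ generated by $S$. We call $S$
\emph{independent in $L$} if a product of powers of distinct
elements of $S$ lies in $L^{\times p}$ only when all exponents are
divisible by $p$. The \emph{leading term} of a nonzero Laurent
series is its nonzero term of lowest degree.

We use Kummer theory in the following form. If $\xi_p\in L$, then
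the cyclic extensions of $L$ of degree $p$ are the fields
$L(\sqrt[p]{a})$ with $a\in L^\times\setminus L^{\times p}$, and
\begin{equation}\label{eq:kummer}
    L^\times\cap L(\sqrt[p]{a})^{\times p}=\mo a\mc L^{\times p}.
\end{equation}

The conditions of Theorem~\ref{th:main} are necessary for the
reasons given in \cite{MS2}:
\begin{enumerate}
    \item If $\Upsilon=0$, then $\xi_p$ is not a norm, so
    $d\ge 1$.
    \item Write $K=F(\sqrt[p]{a})$, so that
    $N(\sqrt[p]{a})=(-1)^{p-1}a$. If $p>2$, or if $p=2$ and $-1$
    is a norm, then $a$ is a norm. As $a\notin F^{\times p}$, we
    get $e\ge 1$.
\end{enumerate}

Our strategy for the converse, when $e\ge 1$, starts from the
Laurent series field $F_0((t))$ and its extension by
$\sqrt[p]{-t}$. Here the norms are the series whose leading
coefficient is a $p$th power. Thus $d$ and $\Upsilon$ are governed
by $F_0$, while $e=1$. On the other hand, the subfield $F_0(t)$
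contains many independent norms $t+c^p$. We select $e$ of them, $t$
included, and enlarge $F_0(t)$ inside $F_0((t))$ as far as their
independence allows. The resulting field has the same $d$ and
$\Upsilon$ as $F_0((t))$, and the selected norms give a basis of
its norm group modulo $p$th powers. The same maximality argument,
carried out in an algebraic closure, provides $F_0$. The remaining
case $e=0$ occurs only for $p=2$, and is settled by a pythagorean
field.

\section{Lemmas}

\subsection{Maximal fields with a prescribed independent set}\

Maximal subfields avoiding a given element are a classical device;
see \cite{Q}. For $p=2$ and $H$ algebraically closed, the next
lemma is the theorem of Gross and Fischer on fields with prescribed
square classes (\cite{GF}; see also \cite[Chapter~VII]{La}). What
matters for us is that $H$ may be any field, so that an obstruction
to being a norm which is present in $H$ persists in $L$. (For
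related constructions of fields with prescribed quadratic form
theory, see Kula \cite{Ku}.)

\begin{lemma}\label{le:max}
    Let $E\subset H$ be fields with $\xi_p\in E$, and let $S$ be
    independent in $E$. Then there is an intermediate field $L$,
    algebraic over $E$, such that $S$ is independent in $L$ and
    \begin{equation*}
        L^\times\cap H^{\times p}\subset\mo S\mc L^{\times p}.
    \end{equation*}
\end{lemma}

\begin{proof}
    Consider the intermediate fields, algebraic over $E$, in which
    $S$ is independent. They include $E$ and are closed under
    unions of chains, so by Zorn's lemma there is a maximal one,
    $L$.

    Suppose that $f\in L^\times\setminus L^{\times p}$ and $f=h^p$
    with $h\in H$. By maximality $S$ is not independent in $L(h)$.
    Hence some $u\in\mo S\mc\setminus L^{\times p}$ is a $p$th
    power in $L(h)$. By \eqref{eq:kummer}, $u\in f^iL^{\times p}$
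    for some $i$, and $p\nmid i$ because $u\notin L^{\times p}$.
    Therefore $f\in\mo u\mc L^{\times p}$.
\end{proof}

\subsection{Residue fields $F_0$ with prescribed $p$th-power
classes}\

Our first application of Lemma~\ref{le:max} produces the field of
coefficients.

\begin{lemma}\label{le:residue}
    Let $d$ and $e$ be cardinal numbers and let
    $\Upsilon\in\{0,1\}$, with $d\ge 1$ if $\Upsilon=0$. Then
    there is a field $F_0\supset\Q(\xi_p)$ such that
    \begin{enumerate}
        \item $\dim_{\Fp}F_0^\times/F_0^{\times p}=d$;
        \item $\xi_p\in F_0^{\times p}$ if and only if
        $\Upsilon=1$; and
        \item $F_0$ contains at least $e$ distinct $p$th powers.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Let $X$ be a set of $\max\{d,e\}$ indeterminates, and let
    $\xi_{p^2}$ be a $p$th root of $\xi_p$. Choose a field $E$ and
    a set $B$ of cardinality $d$ as follows:
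    \begin{alignat*}{3}
        E&=\Q(\xi_{p^2})(X), &\qquad & B\subset X,
        &\qquad &\text{if } \Upsilon=1;\\
        E&=\Q(\xi_p)(X), && \xi_p\in B\subset X\cup\{\xi_p\},
        &&\text{if } \Upsilon=0.
    \end{alignat*}
    Then $B$ is independent in $E$, by unique factorization of
    polynomials and because $\xi_{p^2}\notin\Q(\xi_p)$. Apply
    Lemma~\ref{le:max} to $B$, with $H$ an algebraic closure of
    $E$, and call the resulting field $F_0$. Since
    $H^{\times p}=H^\times$, the set $B$ represents a basis of
    $F_0^\times/F_0^{\times p}$. This gives (1) and (2), and the
    elements $x^p$, $x\in X$, give (3).
\end{proof}

\subsection{Pythagorean fields with prescribed square classes}\

The last lemma is needed only when $e=0$. It uses the standard
construction of pythagorean fields as intersections of real
closures. Recall that a real closure of an ordered field is an
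ordered algebraic extension, inducing the given ordering, and that
all its positive elements are squares. Every ordered field has one.
(See \cite[Chapter~VIII]{La}.)

\begin{lemma}\label{le:pyth}
    For each cardinal number $d\ge 1$ there is a field
    $F\supset\Q$ with $\dim_{\F_2}F^\times/F^{\times 2}=d$, in
    which every sum of two squares is a square and $-1$ is not a
    square.
\end{lemma}

\begin{proof}
    Let $X$ be a set of $d$ indeterminates. Order $\Q(X)$ so that
    all elements of $X$ are positive, for instance by the sign of
    the lexicographically highest coefficient of a polynomial. For
    $x\in X$, the substitution $x\mapsto -x$ turns this into an
    ordering in which $x$ is the only negative element of $X$. Let
    $R_x$ be a real closure for that ordering, inside a fixed
    algebraic closure of $\Q(X)$, and set $F=\bigcap_{x\in X}R_x$.

    If $f\in F$ is positive in every $R_x$, then both square roots
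    of $f$ lie in every $R_x$, hence in $F$. So the homomorphism
    $F^\times\to\{\pm1\}^X$ recording the signs in the fields
    $R_x$ has kernel $F^{\times 2}$. This kernel contains every
    nonzero sum of two squares, and it does not contain $-1$.

    The elements of $X$ have linearly independent sign vectors, so
    $\dim_{\F_2}F^\times/F^{\times 2}\ge d$. Equality holds for
    finite $d$ because $\{\pm1\}^X$ has dimension $d$, and for
    infinite $d$ because $F$ has cardinality $d$.
\end{proof}

\section{Proof of the Theorem}\label{se:proof}

Let $(d,e,\Upsilon)$ satisfy the conditions of
Theorem~\ref{th:main}. If $e=0$, then $p=2$, $\Upsilon=0$, and
$d\ge1$. Take $F$ from Lemma~\ref{le:pyth} and $K=F(\sqrt{-1})$.
The norms are the sums of two squares, so
$N(K^\times)=F^{\times 2}$ and the invariants are $(d,0,0)$. From
now on we assume that $e\ge 1$.

\subsection{Constructing $F$ and $K/F$}\

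Take $F_0$ from Lemma~\ref{le:residue}. Choose a set $S$ of
cardinality $e$ with
\begin{equation*}
    t\in S\subset\{t+c^p\ \vert\ c\in F_0\}\subset F_0[t].
\end{equation*}
The elements of $S$ are distinct monic irreducible polynomials, so
$S$ is independent in $F_0(t)$. By Lemma~\ref{le:max} there is a
field $F$ with $F_0(t)\subset F\subset F_0((t))$ such that $S$ is
independent in $F$ and
\begin{equation}\label{eq:maximal}
    F^\times\cap F_0((t))^{\times p}\subset\mo S\mc F^{\times p}.
\end{equation}

Embed $F_0((t))$ in $F_0((s))$ by setting $t=(-1)^{p-1}s^p$, and
let $K=F(s)$. Since $s^p=\pm t$ is not a $p$th power in $F_0((t))$,
the extension $K/F$ is cyclic of degree $p$. Its automorphisms are
the restrictions of the substitutions $s\mapsto\xi_p^is$ of
$F_0((s))$.

\subsection{Determining $N(K^\times)$ via leading coefficients}\

Let $\lambda\colon F^\times\to F_0^\times/F_0^{\times p}$ be the
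homomorphism which sends a series with leading term $ct^n$ to the
class of $c$. It is surjective because $F_0\subset F$. We claim
that
\begin{equation}\label{eq:chain}
    \mo S\mc F^{\times p}\ \subset\ N(K^\times)\ \subset\
    \ker\lambda\ \subset\ \mo S\mc F^{\times p}.
\end{equation}

For the first inclusion, $N(f)=f^p$ for $f\in F$, and
\begin{equation*}
    N(c+s)=\prod_{i=0}^{p-1}(c+\xi_p^is)=c^p-(-s)^p=c^p+t
    \qquad\text{for } c\in F_0.
\end{equation*}
In particular $N(s)=t$.

For the second, let $y\in K^\times\subset F_0((s))$ have leading
term $cs^n$. Then $N(y)$ has leading term
$\prod_{i=0}^{p-1}c(\xi_p^is)^n=c^pt^n$, and so lies in
$\ker\lambda$.

For the third, write $f\in\ker\lambda$ as $f=c^pt^n(1+tg)$ with
$c\in F_0^\times$ and $g\in F_0[[t]]$. The binomial series
$\sum_{j\ge 0}\binom{1/p}{j}(tg)^j$ is a $p$th root of $1+tg$ in
$F_0[[t]]$. Hence $t^{-n}f\in\mo S\mc F^{\times p}$ by
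\eqref{eq:maximal}. Since $t\in S$, the claim follows.

\subsection{Determining $d(K/F)$, $e(K/F)$, and $\Upsilon(K/F)$}\

All the groups in \eqref{eq:chain} are equal. From
$N(K^\times)=\mo S\mc F^{\times p}$ and the independence of $S$ in
$F$ we obtain $e(K/F)=e$. From $N(K^\times)=\ker\lambda$ we obtain
an isomorphism
\begin{equation*}
    F^\times/N(K^\times)\cong F_0^\times/F_0^{\times p}
\end{equation*}
carrying the class of $\xi_p$ to the class of $\xi_p$. By
Lemma~\ref{le:residue}, $d(K/F)=d$ and $\Upsilon(K/F)=\Upsilon$.
This proves Theorem~\ref{th:main}. \qed

\begin{remark*}
    The use of $\sqrt[p]{t}$ to make $\xi_p$ a non-norm appears,
    over $\Q(\xi_p)(t)$, in \cite[Example~1]{MSS}, where $d$ and
    $e$ are not prescribed. When all three invariants are
    prescribed, \cite[Proposition~1]{MS2} gives a field with
    $\trdeg(F/\Q)\le 1+\max\{e,d+1\}$. Our construction recovers
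    and sharpens this bound.
\end{remark*}

\begin{proposition}\label{pr:trdeg}
    Every triple $(d,e,\Upsilon)$ allowed by Theorem~\ref{th:main}
    is realized over a field $F\supset\Q(\xi_p)$ with
    \begin{equation*}
        \trdeg(F/\Q)\le 1+\max\{d,e\}.
    \end{equation*}
    If $d$ and $e$ are at most countable, then $F$ may be chosen
    with $\trdeg(F/\Q)\le 1$.
\end{proposition}

\begin{proof}
    The field $F$ constructed above is algebraic over $\Q(X,t)$ if
    $e\ge1$ and over $\Q(X)$ if $e=0$. This gives the first bound.

    If $d$ and $e$ are at most countable, we replace the
    indeterminates $X$ by algebraic numbers. In
    Lemma~\ref{le:residue}, let $X$ be the set of primes other
    than $p$. These are unramified in $E$, which is now
    $\Q(\xi_{p^2})$ or $\Q(\xi_p)$, so the independence of $B$
    follows as before, using factorization into prime ideals. In
    Lemma~\ref{le:pyth}, let $X$ consist of the positive square
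    roots of $d$ distinct primes. Then $\Q(X)$ is ordered as a
    subfield of $\R$, and for each $x\in X$ it has an automorphism
    which negates $x$ and fixes the other elements of $X$. The
    rest of the argument is unchanged, and $F$ is now algebraic
    over $\Q(t)$ or over $\Q$.
\end{proof}

\end{document}
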